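\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\id}{{\rm id}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Test systems for the nuclearity of completely positive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Paulsen showed that a unital completely positive map $\Phi:\cl S\to\cl T$ factors approximately through matrix algebras exactly when $\id_E\otimes\Phi:E\otimes_{\min}\cl S\to E\otimes_{\max}\cl T$ is completely positive for all finite dimensional operator systems $E$. We show that three dimensional $E$ suffice, which is best possible. For complete order embeddings, one fixed three dimensional $E$ suffices. For general maps, continuum many are needed: every operator system of density less than $2^{\aleph_0}$ fails to detect some non-nuclear $*$-homomorphism between separable $C^*$-algebras.
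\end{abstract}

\maketitle

\section{Introduction}

We determine how large, and how many, the operator systems must be that are used to test the nuclearity of a map. Say that a unital completely positive (ucp) map $\Phi:\cl S\to\cl T$ {\em passes the test} $\cl R$ if
$$\id_{\cl R}\otimes\Phi:\cl R\otimes_{\min}\cl S\to\cl R\otimes_{\max}\cl T$$
is completely positive. Call $\Phi$ {\em nuclear} if it is a point-norm limit of compositions of ucp maps $\cl S\to M_n\to\cl T$. We prove that a map which passes all three dimensional tests is nuclear, and that a complete order embedding is nuclear as soon as it passes one fixed three dimensional test. We then show that no single separable test works for all maps. In fact, the least number of separable tests that works is exactly $2^{\aleph_0}$, even for $*$-homomorphisms between separable $C^*$-algebras.

The equivalence of the tensorial and the approximation forms of nuclearity for $C^*$-algebras is due to Choi and Effros \cite{CE2} and Kirchberg \cite{Ki1}. Using the tensor products of \cite{KPTT1}, Han and Paulsen \cite[Theorem~3.1]{HP} extended it to ucp maps between operator systems, and showed that finite dimensional tests are enough.

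Later work has reduced the supply of tests when $\Phi$ is an identity map. Kavruk found a four dimensional system that detects the nuclearity of unital $C^*$-algebras \cite{Ka1}, and proved that the subsystems of matrix algebras together detect the nuclearity of operator systems \cite{Ka2}. Harris \cite{Ha}, building on a construction of Scherer \cite{Sc}, obtained a three dimensional detector for unital $C^*$-algebras. The algebra $C^*_r(\bb F_2)$ is also such a detector \cite[Theorem~3.1]{LW}. In a related direction, Tian \cite{Ti} reduced extension problems for ucp maps to dimension three. Our concern is the theorem of Han and Paulsen in its full generality, where the map and both operator systems are arbitrary.

In section 3, we show that any countable family of finite dimensional operator systems consists of approximate retracts of matrices over a single three dimensional system. The reductions in \cite{Sc,Ha,Ti} work through the generated $C^*$-algebra, whereas ours is a perturbation argument inside the operator system. It gives the approximation theorem with three dimensional tests (Theorem~\ref{main1}) and a description of all systems that detect the nuclearity of every map (Corollary~\ref{alltests}).

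In section 4, we construct the single test for embeddings (Theorem~\ref{main2}). It also serves for all maps with exact domain. The proof uses the theorem of Courtney, Galke, van Luijk and Stottmeister \cite{CGLS} that inductive limits of matrix algebras along ucp maps are nuclear.

In section 5, we construct a non-nuclear $*$-homomorphism that passes a prescribed test of density less than $2^{\aleph_0}$ (Theorem~\ref{main3}). This is a non-separability phenomenon in the spirit of Junge and Pisier \cite{JP}. The groups involved are variants of the non-exact groups of Gromov \cite{Gro} and Osajda \cite{Os}.

\section{Preliminaries}

We refer to \cite{KPTT1} for the tensor products $\min$ and $\max$. Both are associative, symmetric and functorial for completely positive maps, unital or not, and for both we have $M_n(\cl R\otimes\cl S)=M_n(\cl R)\otimes\cl S$. Their positive cones are norm closed and their norms are cross norms. The theorem of Han and Paulsen states that, for a ucp map, being nuclear, passing every test, and passing every finite dimensional test are equivalent.

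Let $E$ be a finite dimensional operator system and $f$ a faithful state on $E$. Then $E^*$ is an operator system with unit $f$ \cite[Corollary~4.5]{CE1}, and $E^{**}=E$. The positive elements of $E^*\otimes_{\min}\cl S$ are the completely positive maps $E\to\cl S$ \cite[Lemma~8.4]{KPTT2}. The positive functionals on $\cl S\otimes_{\max}E$ are the completely positive maps $\cl S\to E^*$ \cite[Section~5]{KPTT1}. We record two consequences.

\begin{enumerate}
\item[(P1)] There is $\delta>0$, depending only on $E$ and $f$, such that $f(\cdot)1+v$ is completely positive for every $\cl S$ and every self-adjoint linear map $v:E\to\cl S$ with $\|v\|\le\delta$.
\item[(P2)] If $\Phi:\cl S\to\cl T$ passes the test $E^*$, then $\Phi\circ u$ is nuclear for every ucp map $u:E\to\cl S$.
\end{enumerate}

For (P1), note that $f(\cdot)1$ is the unit of $E^*\otimes_{\min}\cl S$, and expand $v$ in a basis of $E^*$. For (P2), a positive element $z$ of $M_n(\cl R)\otimes_{\min}E$ is a completely positive map $v:E^*\to M_n(\cl R)$. Hence
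$$(\id\otimes\Phi u)(z)=(v\otimes\id_{\cl T})(\id_{E^*}\otimes\Phi)(u)$$
is positive in $M_n(\cl R)\otimes_{\max}\cl T$, and $\Phi u$ passes every test.

An operator system $\cl S\subset\cl B(\cl H)$ is {\em exact} if this inclusion is nuclear. By \cite[Theorem~3.1]{HP}, this agrees with the notion in \cite[Section~5]{KPTT2}. A $C^*$-algebra is exact if and only if the minimal tensor product with it preserves short exact sequences. Exactness of $C^*$-algebras passes to subalgebras, quotients, extensions with a ucp section, and reduced crossed products by free groups \cite{Ki2,BO}. Every separable unital exact $C^*$-algebra embeds unitally in the Cuntz algebra $\cl O_2$, which is nuclear \cite{KP}.

\section{An approximation theorem with three dimensional tests}

The aim of this section is the following sharpening of \cite[Theorem~3.1]{HP}.

\begin{thm}\label{main1}
For a ucp map $\Phi:\cl S\to\cl T$ between operator systems, these conditions are equivalent:
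\begin{enumerate}
\item[(i)] $\Phi$ passes every test;
\item[(ii)] $\Phi$ passes every three dimensional test;
\item[(iii)] $\Phi$ is nuclear.
\end{enumerate}
\end{thm}

We first determine when one test is stronger than another. For finite dimensional $E$, write $E\prec\cl R$ if $\id_E$ is a limit of compositions of completely positive maps $E\to M_n(\cl R)\to E$. Here $n$ may vary, and the maps need not be unital or uniformly bounded.

\begin{prop}\label{compare}
We have $E\prec\cl R$ if and only if every ucp map that passes the test $\cl R$ passes the test $E$.
\end{prop}

\begin{proof}
Let $\cl C$ be the set of compositions of completely positive maps $E\to M_n(\cl R)\to E$. If $\Phi$ passes $\cl R$, then it passes $M_n(\cl R)$. So $w\otimes\Phi:E\otimes_{\min}\cl S\to E\otimes_{\max}\cl T$ is completely positive for all $w\in\cl C$, and hence for all $w$ in the closure of $\cl C$. This proves one implication.

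Suppose now that $\id_E$ is not in the closure of $\cl C$. Block diagonal sums show that $\cl C$ is a convex cone in $E\otimes E^*$. Thus there is a self-adjoint functional $\omega$ on $E\otimes E^*$ that is nonnegative on $\cl C$ and negative at $\id_E$. As $\cl C$ contains all maps that factor completely positively through matrix algebras, $\omega$ is positive on $E\otimes_{\max}E^*$. Therefore $\Phi(g)(e)=\omega(e\otimes g)$ defines a completely positive map $\Phi:E^*\to E^*$.

Fix a faithful state $f$ on $E$. After adding to $\omega$ a small positive multiple of $w\mapsto f(w(1))$ and rescaling, we may assume that $\Phi(f)$ is a faithful state. Then $\Phi$ is a ucp map from $\cl S=(E^*,f)$ to $\cl T=(E^*,\Phi(f))$.

A positive element of $M_n(\cl R)\otimes_{\min}\cl S$ is a completely positive map $u:E\to M_n(\cl R)$. A state on $M_n(\cl R)\otimes_{\max}\cl T$ is a completely positive map $v:M_n(\cl R)\to E$, and its value at $(\id\otimes\Phi)(u)$ is $\omega(vu)\ge0$. So $\Phi$ passes $\cl R$. The same computation with $u=v=\id_E$ shows that $\Phi$ does not pass $E$.
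\end{proof}

A {\em pencil} of size $n$ is a triple $p=(a,b,c)\in M_n^3$. It is self-adjoint if $a,b,c$ are. For self-adjoint elements $X,Y$ of an operator system, put
$$p(X,Y)=a\otimes1+b\otimes X+c\otimes Y.$$
We identify $\bb C^n\otimes\bb C^n$ with $M_n$, so that $(b\otimes c)\xi=b\xi c^t$. The next proof is a reflection positivity argument of the kind used by Lieb \cite{Li}.

\begin{lem}\label{pencil}
For every $n$ there are self-adjoint $x,y\in M_n$ and a self-adjoint pencil $p=(a,b,I_n)$ such that $p(x,y)\ge0$ and the kernel of $p(x,y)$ is spanned by an invertible matrix $\xi$.
\end{lem}

\begin{proof}
Let $x={\rm diag}(1,\dots,n)$ and let $h$ have all entries $1$. These matrices generate $M_n$. Let $\mu$ be the largest eigenvalue of $H:\xi\mapsto h\xi+\xi h+x\xi x$. With $y=-h$ and $p=(\mu-h,-x,I_n)$, we have $p(x,y)=\mu-H\ge0$. The kernel $K$ of this operator is closed under adjoints. For self-adjoint $\xi$,
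$$\langle H|\xi|,|\xi|\rangle-\langle H\xi,\xi\rangle=4\,{\rm tr}(x\xi_+x\xi_-)\ge0.$$
So if $\xi\in K$, then $|\xi|\in K$, and hence $\xi_\pm\in K$.

Suppose that $0\le\xi\in K$ and $\xi v=0$. Then $\xi hv+x\xi xv=0$. Pairing with $v$ gives $\xi xv=0$, and then $\xi hv=0$. Thus $\ker\xi$ is invariant under $x$ and $h$, so $\xi$ is zero or invertible. It follows that every nonzero self-adjoint element of $K$ is definite, which forces $\dim K=1$.
\end{proof}

\begin{thm}\label{retract}
For every sequence $(F_j)_{j\ge1}$ of finite dimensional operator systems, there is a three dimensional operator system $E$ such that $F_j\prec E$ for all $j$.
\end{thm}

\begin{proof}
We may assume that each system occurs infinitely often in the sequence. Put $t_i=2^{-i}$. Call a self-adjoint pair $(X,Y)$ in an operator system {\em $i$-near} if $\|X-t_i\|$ and $\|Y-t_i^2\|$ are less than $t_i^2/16$. Such a pair consists of contractions, and for $j\ne i$ it satisfies
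\begin{equation}\label{near}
\|X-t_j\|\le1,\qquad Y-2t_jX+t_j^2\ge(t_i-t_j)^2-t_i^2/8\ge t_j^2/8.
\end{equation}
Fix $j$, write $F=F_j$, and choose a faithful state $f$ on $F$ and $n\ge2$ with $n^2\ge\dim F$. We shall construct a $j$-near pair in $M_n(F)$.

Take $x,y,a,b$ and a unit vector $\xi$ from Lemma~\ref{pencil}. Let $P$ be the projection onto $\bb C\xi$, let $Q=1-P$, and choose $\gamma>0$ with $p(x,y)\ge2\gamma Q$. For $\eta>0$, put
$$x'=t_j+\eta x,\qquad y'=t_j^2+2t_j\eta x+\eta^2y,$$
and define a pencil $p'$ by
$$p'(X,Y)=a\otimes1+\eta^{-1}b\otimes(X-t_j)+\eta^{-2}I_n\otimes(Y-2t_jX+t_j^2).$$
Then $p'(x',y')=p(x,y)$. By (\ref{near}), we can fix $\eta$ so small that $(x',y')$ is $j$-near and $p'(X,Y)\ge1$ for all $i$-near pairs with $i\ne j$.

Let $Z$ be the real vector space of self-adjoint pencils $q$ of size $n$ with $q(x',y')\xi=0$. It contains $p'$ and has dimension at least $3n^2-2n^2\ge\dim F$. So there are injective real linear maps $\alpha:F_{sa}\to Z$ arbitrarily close to $f(\cdot)p'$. We extend them complex linearly to $F$. By (P1), we can fix such an $\alpha$ for which
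\begin{enumerate}
\item[(a)] $r\mapsto\alpha(r)(X,Y)$ is completely positive for all $i$-near pairs with $i\ne j$;
\item[(b)] $r\mapsto\alpha(r)(x',y')-\gamma f(r)Q$ is completely positive.
\end{enumerate}
For (b), we apply (P1) in $QM_{n^2}Q$, where this map takes its values.

For self-adjoint $u,v\in M_n$, consider the functional
$$(q_0,q_1,q_2)\mapsto\langle(q_1\otimes u+q_2\otimes v)\xi,\xi\rangle$$
on $Z$. If all of these vanish at $q$, then $q_1=q_2=0$ because $\xi$ is invertible, and then $q_0\xi=0$ gives $q_0=0$. Hence every real functional on $Z$ has this form. Take a basis $(r_k)$ of $F_{sa}$ and pairs $(u_k,v_k)$ whose functionals are biorthogonal to the $\alpha(r_k)$. For $\ep>0$, put
$$X_j=x'\otimes1+\ep\sum_ku_k\otimes r_k,\qquad Y_j=y'\otimes1+\ep\sum_kv_k\otimes r_k.$$
Then
$$\alpha(r)(X_j,Y_j)=\alpha(r)(x',y')\otimes1+\ep P\otimes r+\ep w(r),$$
where $w:F\to M_{n^2}(F)$ is self-adjoint, is independent of $\ep$, and satisfies $Pw(r)P=0$.

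With $D=(\ep/j)^{-1/2}P+\gamma^{-1/2}Q$, the map $\ep Dw(\cdot)D$ has norm $O(\sqrt\ep)$. So by (P1), the map $\ep w+f(\cdot)(\ep P/j+\gamma Q)\otimes1$ is completely positive for small $\ep$. Fix such an $\ep$ for which $(X_j,Y_j)$ is also $j$-near. Together with (b), this shows that
\begin{equation}\label{jth}
r\mapsto\alpha(r)(X_j,Y_j)+\frac\ep j f(r)1\quad\text{is completely positive.}
\end{equation}

Having done this for every $j$, let $X=\bigoplus_iX_i$, $Y=\bigoplus_iY_i$ and $E={\rm span}\{1,X,Y\}$. With the data belonging to $j$, define $\varphi:F_j\to M_n(E)$ by
$$\varphi(r)=\alpha(r)(X,Y)+\frac\ep jf(r)1.$$
By (a) and (\ref{jth}), it is completely positive. Let $\psi:M_n(E)\to F_j$ take the $j$-th summand, compress it by $\xi$, and divide by $\ep$. Then $\psi$ is completely positive and $\psi\varphi(r)=r+f(r)1/j$. Since each system occurs for arbitrarily large $j$, we get $F_j\prec E$. Should $E$ have dimension less than three, we add direct summands $\bb C$.
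\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Theorem~\ref{retract} and Proposition~\ref{compare}, a map satisfying (ii) passes every finite dimensional test. The rest is \cite[Theorem~3.1]{HP}.
\end{proof}

Combining Theorem~\ref{main1} with Proposition~\ref{compare} describes the systems that detect the nuclearity of all maps.

\begin{cor}\label{alltests}
Every ucp map that passes the test $\cl R$ is nuclear if and only if $E\prec\cl R$ for every three dimensional operator system $E$.
\end{cor}

\begin{rem}
The number three is optimal. The only operator systems of smaller dimension are $\bb C$ and $\bb C^2$ (see \cite{Ha}), and every ucp map passes these tests.
\end{rem}

\section{A single test for embeddings}

\begin{thm}\label{main2}
There is a three dimensional operator system $E_0$ with the following property. Let $\Phi:\cl S\to\cl T$ be a ucp map, and suppose that $\Phi$ is a complete order embedding or that $\cl S$ is exact. Then $\Phi$ is nuclear if and only if it passes the test $E_0$.
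\end{thm}

We use support functions of matrix ranges, as in \cite{EW}. In this section, a {\em tuple} is a $d$-tuple of self-adjoint elements. For a tuple $c$ in an operator system and a tuple $L$ of matrices of any size, put
$$h_c(L)=\max{\rm spec}\sum_iL_i\otimes c_i,\qquad|L|=\sum_i\|L_i\|,\qquad\|c\|=\max_i\|c_i\|.$$
The function $h_c$ is positively homogeneous and $\|c\|$-Lipschitz in each size, and $|h_c(L)-h_{c'}(L)|\le\|c-c'\||L|$. We have $h_{\varphi(c)}\le h_c$ for ucp maps $\varphi$, with equality for complete order embeddings. Also, $h_c$ is the supremum of $h_{\varphi(c)}$ over matrix valued ucp maps $\varphi$.

Call $b$ {\em centered} if there is $\rho>0$ with $h_b(L)\ge\rho|L|$ for all $L$. In this case $1,b_1,\dots,b_d$ are linearly independent, and
\begin{equation}\label{order}
h_c\le h_b\ \Longrightarrow\ b\mapsto c\text{ defines a ucp map on }{\rm span}\{1,b_1,\dots,b_d\}.
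\end{equation}
Indeed, suppose that $\sum L_i\otimes b_i\le L_0\otimes1$. Compressing by vectors gives $L_0\ge0$. Conjugating by $(L_0+\ep)^{-1/2}$ and using $h_c\le h_b$, we get $\sum L_i\otimes c_i\le(L_0+\ep)\otimes1$.

Every operator system of dimension $d+1\ge2$ has a basis $1,a_1,\dots,a_d$ with $a$ centered. To see this, take the $a_i$ in the kernel of a faithful state. The required inequality holds for scalar $L$ by compactness, and follows for all $L$ by compressing to a norming eigenvector of the $L_i$ of largest norm.

The first part of the next lemma is contained in \cite[Theorem~27]{CGLS}, where the argument is attributed to Ozawa and Sato. We include a proof for completeness.

\begin{lem}\label{dini}
\begin{enumerate}
\item[(i)] The inductive limit of a sequence of ucp maps $M_{n_1}\to M_{n_2}\to\cdots$ is a nuclear operator system.
\item[(ii)] Let $a$ be centered, and let $b^j$ be matrix tuples such that $h_{b^j}$ decreases pointwise to $h_a$. For each $\ep>0$, we have $h_{b^j}\le(1+\ep)h_a$ for all large $j$.
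\end{enumerate}
\end{lem}

\begin{proof}
(i) The limit $\cl N$ is the closure in $\cl Q=\prod M_{n_j}/\bigoplus M_{n_j}$ of the union of the ranges of the canonical maps $\iota_j:M_{n_j}\to\cl Q$. A weak$^*$ limit of the maps $(x_k)_k\mapsto\iota_j(x_j)$ along a free ultrafilter gives a ucp map $\cl Q\to\cl N^{**}$ that fixes $\cl N$. Its normal extension is a ucp projection of $\cl Q^{**}$ onto $\cl N^{**}$. So $\cl M=\cl N^{**}$ is a von Neumann algebra, by \cite[Theorem~3.1]{CE1} and Sakai's theorem. Represent it in standard form on $\cl H$.

Let $\iota_j=V_j^*\pi_j(\cdot)V_j$ be the minimal Stinespring dilation. Arveson's commutant lifting theorem gives a unital $*$-homomorphism $\beta_j:\cl M'\to\pi_j(M_{n_j})'$ with $\beta_j(y)V_j=V_jy$. As $\pi_j(M_{n_j})'$ is injective, $\beta_j$ extends to a ucp map from $\cl B(\cl H)$ into it. Let $\beta$ be a point-weak$^*$ cluster point of the maps $V_j^*\beta_j(\cdot)V_j$. Then $\beta$ fixes $\cl M'$.

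Take a unitary $u\in\cl M$ and a weak$^*$ neighborhood of $u$. By Goldstine's theorem, for all large $j$ there is a contraction $x\in M_{n_j}$ with $\iota_j(x)$ in this neighborhood. For $\zeta\in\cl H$,
$$\|\pi_j(x)V_j\zeta-V_ju\zeta\|^2\le2\,{\rm Re}\,\langle(u-\iota_j(x))\zeta,u\zeta\rangle,$$
and likewise for $x^*$ and $u^*$. Since $\pi_j(x)$ commutes with the range of $\beta_j$, it follows that $u$ commutes with the range of $\beta$. So $\cl M'$, and hence $\cl M$, is injective. An operator system whose bidual is an injective von Neumann algebra is nuclear, by a theorem of Kirchberg (see \cite[Theorem~3.5]{HP}).

(ii) Let $h_a\ge\rho|\cdot|$, and let $b^j$ have size $n_j$. By (\ref{order}) and Arveson's extension theorem, there are ucp maps $M_{n_j}\to M_{n_{j+1}}$ with $b^j\mapsto b^{j+1}$. The class $b$ of $(b^j)_j$ in the limit $\cl N$ satisfies $h_b=\lim h_{b^j}=h_a$. By (i), there are ucp maps $\varphi:\cl N\to M_k$ and $\psi:M_k\to\cl N$ with $\|\psi\varphi(b)-b\|<\ep\rho$. By the Choi--Effros lifting theorem, $\psi$ lifts to a sequence of ucp maps $\psi_j:M_k\to M_{n_j}$. For large $j$ we have $\|\psi_j\varphi(b)-b^j\|<\ep\rho$, and so $h_{b^j}\le h_b+\ep\rho|\cdot|\le(1+\ep)h_a$.
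\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Call a matrix tuple {\em rational} if its entries lie in $\bb Q+i\bb Q$. For rational $d$-tuples $b$ and $L$ with $b$ centered, let $b\wedge L$ be the direct sum of all matrix tuples $c$ with $h_c\le h_b$ and $h_c(L)\le1$. These $c$ satisfy $\|c\|\le\|b\|$. We have $h_{b\wedge L}\le h_b$ and $h_{b\wedge L}(L)\le1$, and for any tuple $a$,
\begin{equation}\label{meet}
h_a\le h_b\ \text{ and }\ h_a(L)\le1\quad\Longrightarrow\quad h_a\le h_{b\wedge L}.
\end{equation}
Let $F(b,L)$ be the operator system spanned by $1$ and $b\wedge L$. As $d$, $b$ and $L$ vary, these form a countable family. By Theorem~\ref{retract}, there is a three dimensional $E_0$ with $F(b,L)^*\prec E_0$ for all of them.

Nuclear maps pass every test, so suppose that $\Phi$ passes $E_0$. By Proposition~\ref{compare} and (P2), $\Phi u$ is nuclear for every ucp map $u:F(b,L)\to\cl S$. By Arveson's extension theorem, it is enough to prove that $\Phi$ is nuclear on each finite dimensional subsystem $\cl X={\rm span}\{1,a_1,\dots,a_d\}$ of $\cl S$, where $h_a\ge\rho|\cdot|$. We claim that
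\begin{equation}\label{claim}
\text{for each $\ep>0$ there is a rational $b$ with }h_a\le h_b\le(1+\ep)h_a.
\end{equation}
Granting this, put $c=b\wedge0$, so that $h_c=h_b$. By (\ref{order}), there are ucp maps $v:\cl X\to F(b,0)$ and $u:F(b,0)\to\cl S$ with $v(a)=c/(1+\ep)$ and $u(c)=a$. The nuclear maps $\Phi uv$ converge to $\Phi|_{\cl X}$ as $\ep\to0$, and the theorem follows.

To prove (\ref{claim}), suppose first that $\Phi$ is a complete order embedding. Let $b$ and $L$ be rational with $h_a\le h_b$ and $h_a(L)\le1$, and put $c=b\wedge L$. By (\ref{meet}) and (\ref{order}), $c\mapsto a$ defines a ucp map $F(b,L)\to\cl S$. Its composition with $\Phi$ is nuclear. So for $0<\eta<1$, there are ucp maps $\varphi:F(b,L)\to M_k$ and $\psi:M_k\to\cl T$ with $\|\psi\varphi(c)-\Phi(a)\|<\eta\rho$. Since $h_{\Phi(a)}=h_a$, we obtain
$$(1-\eta)h_a\le h_{\varphi(c)}\le h_c.$$
Any rational $b'$ within $\eta\rho$ of $\frac{1+\eta}{1-\eta}\varphi(c)$ therefore satisfies
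$$h_a\le h_{b'}\le\Big(\frac{1+\eta}{1-\eta}+\eta\Big)h_{b\wedge L}.$$

We iterate this step. Enumerate the rational tuples $L$ with $h_a(L)\le1$ as $L^1,L^2,\dots$. Let $b^1$ be the diagonal tuple with joint eigenvalues $\pm Ne_1,\dots,\pm Ne_d$, for an integer $N\ge d\|a\|$. Then $h_a\le h_{b^1}$. Applying the step to $b^j$ and $L^1\oplus\dots\oplus L^j$, we get a rational $b^{j+1}$ with
$$h_a\le h_{b^{j+1}}\le(1+2^{-j})h_{b^j},\qquad h_{b^{j+1}}(L^i)\le1+2^{-j}\quad(i\le j).$$
Put $s_j=\prod_{i\ge j}(1+2^{-i})$. The functions $h_{s_jb^j}$ decrease to a positively homogeneous Lipschitz function $h\ge h_a$, and $h(L^i)\le1$ for all $i$. The $L^i$ are dense in $\{h_a\le1\}$, so $h=h_a$. Lemma~\ref{dini}(ii) now gives (\ref{claim}).

If instead $\cl S$ is exact, we prove (\ref{claim}) by the same argument with the nuclear embedding $\cl S\subset\cl B(\cl H)$ in place of $\Phi$.
\end{proof}

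The two extreme choices $\cl T=\cl S$ and $\cl T=\cl B(\cl H)$ show that $E_0$ detects both the nuclearity and the exactness of an operator system $\cl S\subset\cl B(\cl H)$.

\section{A homomorphism that passes a given test and is not nuclear}

We now show that the hypothesis on $\Phi$ in Theorem~\ref{main2} cannot be removed, whichever separable test is used.

\begin{thm}\label{main3}
Let $\cl R$ be an operator system with a dense subset of cardinality less than $2^{\aleph_0}$. There are a separable residually finite dimensional unital $C^*$-algebra $\cl A$, a finitely generated group $\Gamma$, and a unital $*$-homomorphism
$$\theta:\cl A\to C^*_r(\Gamma)\otimes\cl O_2$$
that passes the test $\cl R$ and is not nuclear.
\end{thm}

We shall build a sequence of labelled finite graphs, any subfamily of which can be imposed as relations of a group without affecting the others. A small test cannot distinguish all ultrafilters on this sequence, and this will determine the subfamily. As in \cite{Gro,Os}, the labels are random. We obtain small cancellation by deleting a few edges. This keeps the limit of the graphs close enough to a Bernoulli shift to generate an exact $C^*$-algebra, which is what makes $\theta$ multiplicative.

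Let $\Lambda$ be the free group generated by
$$a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\2&1\end{pmatrix},$$
and let $G_n$ be its image in $SL_2(\bb Z/4^{6n}\bb Z)$. We identify $G=\Lambda$ or $G_n$ with its Cayley graph, which has an edge $(g,c)$ from $g$ to $gc$ for each $c\in\{a,b\}$. {\em Paths} are oriented and have no backtracking. A word of length at most $6n$ has entries of modulus at most $3^{6n}$. So, as in \cite{Ma}, $G_n$ is $4$-regular with girth greater than $6n$. It has at most $4^{24n}$ vertices, and hence at most $4^{25n}$ paths of length $n$.

Fix an alphabet $\Sigma$ with $4^{102}$ letters. A {\em labelling} assigns a letter to each edge. A path then reads a word in $\Sigma\cup\Sigma^{-1}$, with inverses for edges traversed backwards. Let $\Omega$ be the compact space of labellings of $\Lambda$, with the uniform product measure $\nu$ and the action $(g\omega)(h,c)=\omega(g^{-1}h,c)$.

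We shall choose labellings $\ell_n$ of $G_n$ inductively. Put $W_0=\{ss^{-1},s^{-1}s:s\in\Sigma\}$. Once $\ell_j$ is chosen, let $W_j$ be the set of words read along the paths of length $j$ in $(G_j,\ell_j)$. In any labelled graph, call a path {\em $j$-bad} if it reads a word in $W_j$. For $1\le J\le\infty$, call an edge {\em $J$-good} if it lies on no $j$-bad path with $0\le j<J$.

Let $j\ge1$. For a uniformly random labelling of $\Lambda$, or of $G_n$ with $n>j$, we have
\begin{equation}\label{prob}
\begin{aligned}
\bb P(\text{a given path is $j$-bad})&\le4^{-77j},\\
\bb P(\text{a given edge lies on a $j$-bad path})&\le j3^{j-1}4^{-77j}\le4^{-76j}.
\end{aligned}
\end{equation}
For $j=0$, the second probability is at most $6/|\Sigma|$.

\begin{prop}\label{labels}
The labellings $\ell_n$ can be chosen so that:
\begin{enumerate}
\item[(i)] two paths of length $n$ in $G_n$ whose $i$-th oriented edges differ for every $i$ read different words;
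\item[(ii)] for $1\le j<n$, the proportion of edges of $G_n$ lying on $j$-bad paths is at most $2^{-j}$;
\item[(iii)] $\nu_n\to\nu$ weak$^*$, where $\nu_n$ is the distribution of the labelling $(g,c)\mapsto\ell_n(vg,c)$ of $\Lambda$ for a uniformly random $v\in G_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\ell_n$ uniformly at random, the earlier labellings being fixed. Consider two paths as in (i). If their $i$-th edges are opposite for some $i$, then they read different words. Otherwise, equality of the words requires the labels to be constant on the classes of a partition of at least $n$ edges, with no singleton classes. This has probability at most $|\Sigma|^{-n/2}$. So (i) fails with probability at most $4^{50n}4^{-51n}\le1/4$.

By (\ref{prob}) and Markov's inequality, (ii) fails with probability at most $\sum_{j\ge1}2^j4^{-76j}<1/4$.

If a function $f$ on $\Omega$ depends on finitely many coordinates, then for large $n$ the variable $\int f\,d\nu_n$ has mean $\int f\,d\nu$ and variance $O(1/|G_n|)$. Fix a metric for the weak$^*$ topology. There are then $\ep_n\to0$, independent of all choices, such that $\nu_n$ is within $\ep_n$ of $\nu$ with probability at least $3/4$. Thus at each stage some labelling meets all three requirements.
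\end{proof}

Let $\Theta_n$ be the labelled graph formed by all vertices and all $n$-good edges of $G_n$. For $A\subset\bb N$, let $\Gamma_A$ be the group generated by $\Sigma$ whose relators are the words read along closed paths in the graphs $\Theta_n$ with $n\in A$.

\begin{lem}\label{cancel}
If $n\notin A$, then every closed path of positive length in $\Theta_n$ reads a nontrivial element of $\Gamma_A$.
\end{lem}

\begin{proof}
Paths in these graphs read reduced words, since none is $0$-bad. Hence two paths that read the same word and agree at some step are equal. Consequently, a word read along two distinct paths, one in $\Theta_k$ and one in $\Theta_m$, has length less than $\min(k,m)$. For $k=m$ this follows from Proposition~\ref{labels}(i). For $k<m$ it holds because $\Theta_m$ has no $k$-bad path. In view of the girths, the disjoint union of the $\Theta_m$ satisfies the graphical $C'(1/6)$ condition.

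Under this condition, Greendlinger's lemma holds in the following form: a nonempty cyclically reduced word that is trivial in the group has a cyclic subword which is read along more than half of a simple closed path in the defining graph. (The van Kampen diagrams whose interior arcs are pieces come from \cite{Ol} and \cite[Section~2]{Gru}, and the conclusion is that of \cite[Section~V.4]{LS}.)

Suppose that a closed path in $\Theta_n$ reads a trivial word. After removing its tail, we may assume that the word is cyclically reduced. Then, for some $m\in A$, a word of length greater than $3m$ is read in both $\Theta_n$ and $\Theta_m$. This contradicts the first paragraph.
\end{proof}

Let $\cl P$ be the free unital $*$-algebra on generators $x_s$, $s\in\Sigma$. A labelling of a subset of the edges of $G$ gives a representation of $\cl P$ on $\ell^2(G)$, sending $x_s$ to the sum of the matrix units $E_{g,gc}$ over the edges $(g,c)$ labelled $s$. Let $\pi_n$ be the representation given by $\Theta_n$. Let $\varrho$ be the direct sum of the representations given by all labellings of all sets of edges of $\Lambda$.

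Let $\kappa$ be the representation $(\kappa(g)\zeta)(\omega)=\zeta(g^{-1}\omega)$ of $\Lambda$ on $L^2(\Omega,\nu)$. For $1\le J\le\infty$, define a representation $\sigma_J$ of $\cl P$ by
$$\sigma_J(x_s)=f^J_{s,a}\kappa(a)+f^J_{s,b}\kappa(b),$$
where $f^J_{s,c}$ is the indicator of the event that the edge $(e,c)$ is $J$-good and labelled $s$. On the function $g\mapsto\zeta(g^{-1}\omega)$, the operator $\sigma_J(p)$ acts by the matrix of $p$ in the summand of $\varrho$ given by the $J$-good edges of $\omega$.

\begin{prop}\label{limit}
The following hold:
\begin{enumerate}
\item[(i)] if $1_n\in\ell^2(G_n)$ is the constant unit vector, then $\langle\pi_n(p)1_n,1_n\rangle\to\langle\sigma_\infty(p)1,1\rangle$ for all $p\in\cl P$;
\item[(ii)] $\sum_s\langle\sigma_\infty(x_s+x_s^*)1,1\rangle>2\sqrt3$;
\item[(iii)] $\sigma_\infty(\cl P)$ generates an exact $C^*$-algebra.
\end{enumerate}
\end{prop}

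\begin{proof}
(i) Let $w$ be a monomial. Then $\langle\pi_n(w)1_n,1_n\rangle$ is the average, over $v\in G_n$, of the number of walks from $v$ along $n$-good edges that spell $w$. If we use $J$-good edges instead, for a fixed $J\le n$, we get the $\nu_n$-integral of the continuous function $\sigma_J(w)1$. This tends to $\langle\sigma_J(w)1,1\rangle$ by Proposition~\ref{labels}(iii). By Proposition~\ref{labels}(ii), the replacement changes the average by $O(2^{-J})$, uniformly in $n$. Similarly, $\langle\sigma_J(w)1,1\rangle\to\langle\sigma_\infty(w)1,1\rangle$ by (\ref{prob}).

(ii) The sum is the expected number of $\infty$-good edges at $e$. By (\ref{prob}), each of the four edges is $\infty$-good with probability greater than $0.9$, and $3.6>2\sqrt3$.

(iii) Let $\cl D_J$ be the $C^*$-algebra generated by $(\sigma_J\oplus\varrho)(\cl P)$. It is enough to prove that $\cl D_\infty$ is exact. We do this in three steps.

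\medskip
{\em Step 1: $\cl D_J$ is exact for finite $J$.} The range of $\varrho$ lies in the reduced crossed product of a commutative $C^*$-algebra by $\Lambda$, which is exact. The functions $f^J_{s,c}$ are continuous, so it remains to show that $C(\Omega)$ and $\kappa(\Lambda)$ generate an exact $C^*$-algebra. We use weights of the kind introduced by Ozawa for wreath products (see \cite[Section~15.3]{BO}).

Give $\Sigma^2$ the structure of an abelian group, so that $\Omega=(\Sigma^2)^\Lambda$ is a compact abelian group. Its characters $\chi$ form an orthonormal basis of $L^2(\Omega)$, and each has a finite support in $\Lambda$. Let $m_\chi(g)$ be $1+|g|$ on this support and $0$ elsewhere. Put $\mu_\chi=m_\chi/\|m_\chi\|_1$ for $\chi\ne1$, and $\mu_1=\delta_e$. As $\chi$ leaves finite sets, $\|m_\chi\|_1\to\infty$ and $|{\rm supp}\,\chi|/\|m_\chi\|_1\to0$.

An operator $T=\chi_0\kappa(g)$, with $\chi_0$ a character, permutes the characters, and
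$$\|m_{T\chi}-g\cdot m_\chi\|_1\le|g|\,|{\rm supp}\,\chi|+\|m_{\chi_0}\|_1.$$
Hence $\|\mu_{T\chi}-g\cdot\mu_\chi\|_1\to0$. Define an isometry $V:L^2(\Omega)\to L^2(\Omega)\otimes\ell^2(\Lambda)$ by $V\chi=\chi\otimes\mu_\chi^{1/2}$. The operator $(T\otimes\lambda_\Lambda(g))V-VT$ sends the characters to orthogonal vectors whose norms tend to zero, so it is compact.

Let $\cl E$ be the $C^*$-algebra generated by the pairs $(T,T\otimes\lambda_\Lambda(g))$ and by $\cl K\oplus0$, where $\cl K$ denotes the compact operators on $L^2(\Omega)$. For every $(T',C)\in\cl E$, the operator $CV-VT'$ is compact, and hence so is $V^*CV-T'$. The second coordinate therefore gives an extension
$$0\to\cl K\to\cl E\to C(\Omega)\rtimes_r\Lambda\to0$$
with the ucp section $C\mapsto(V^*CV,C)$. So $\cl E$ is exact. Its image in the first coordinate is then exact, and contains $C(\Omega)$ and $\kappa(\Lambda)$.

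\medskip
{\em Step 2: long bad paths form finite clusters.} Fix integers $r,N\ge1$. For a given $J\ge1$, call a path in $(\Lambda,\omega)$ {\em long} if it is $j$-bad for some $j\ge J$. Call two paths {\em adjacent} if their distance is at most $k=3(r+N)$. We claim that, for all large $J$, the graph of long paths almost surely has only finite components.

At most $(j+1)4^j$ paths of length $j$ pass through a vertex. So by (\ref{prob}) and the Borel--Cantelli lemma, this graph is almost surely locally finite. Suppose that a path in an infinite component passes through a given vertex $g$. Then for every $m$ the component contains a geodesic $\gamma_1,\dots,\gamma_m$ with $g\in\gamma_1$. Its non-consecutive members are disjoint.

For a fixed sequence of paths with this disjointness property, the events ``$\gamma_i$ is long'' are independent for odd $i$, and also for even $i$. So they all occur with probability at most $\prod_i2^{-77|\gamma_i|}$, the geometric mean of the two resulting bounds. Let $K$ be the cardinality of a ball of radius $k$. Given $\gamma_i$, there are at most $(|\gamma_i|+1)K(j+1)4^j$ adjacent paths of length $j$. Hence the probability that such a geodesic exists is at most
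$$\Big(K\sum_{j\ge J}(j+1)^24^j2^{-77j}\Big)^m.$$
For large $J$, this tends to zero as $m\to\infty$, which proves the claim.

\medskip
{\em Step 3: passing to $J=\infty$.} Let $\cl C$ be any $C^*$-algebra and let $t=\sum_wy_w\otimes w\in\cl C\otimes\cl P$, where $w$ runs over the monomials of length at most $r$. We write $\sigma_I(t)$ for $(\id\otimes\sigma_I)(t)$, and similarly for $\varrho$. Put $\|t\|_I=\max(\|\sigma_I(t)\|,\|\varrho(t)\|)$, the norm of $t$ in the minimal tensor product of $\cl C$ and $\cl D_I$. We show that, for $J$ as in Step 2,
\begin{equation}\label{close}
\big|\,\|t\|_J-\|t\|_\infty\big|\le\frac{C_r}N\sum_w\|y_w\|,
\end{equation}
where $C_r$ depends only on $r$.

Let $D(\omega)$ be the distance from $e$ to the union of the long paths. Put
$$\vartheta=\frac\pi2\min\{1,(D-r)_+/N\},\qquad\phi=\cos\vartheta,\qquad\psi=\sin\vartheta.$$
The commutators of $\phi$ and $\psi$ with $\kappa(a)$ and $\kappa(b)$ have norm at most $\pi/(2N)$. Since $\phi^2+\psi^2=1$, for $I\in\{J,\infty\}$ we get
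$$\|\sigma_I(t)-\phi\sigma_I(t)\phi-\psi\sigma_I(t)\psi\|\le\frac{C_r}N\sum_w\|y_w\|.$$
Where $\psi\ne0$, the $J$-good and the $\infty$-good edges in the ball of radius $r$ about $e$ coincide. Thus $\psi\sigma_J(t)\psi=\psi\sigma_\infty(t)\psi$.

The function $\phi$ is supported in $U=\{D\le r+N\}$. Consider the equivalence relation on $U$ generated by the pairs $\omega,g^{-1}\omega\in U$ with $|g|\le r$. By Step 2, almost all its classes are finite. The action preserves $\nu$ and is essentially free. So $1_U\sigma_I(t)1_U$ is a direct integral, over these classes, of compressions of summands of $\varrho(t)$. Its norm is therefore at most $\|\varrho(t)\|$.

Finally, $\|\phi T\phi+\psi T'\psi\|\le\max(\|T\|,\|T'\|)$ for all operators $T,T'$. Hence $\|\phi\sigma_I(t)\phi+\psi\sigma_I(t)\psi\|$ is at most both $\|t\|_J$ and $\|t\|_\infty$. This proves (\ref{close}).

Now let $\cl I$ be an ideal of $\cl C$ with approximate unit $(e_i)$, and let $\dot t$ be the image of $t$ in $(\cl C/\cl I)\otimes\cl P$. Exactness of $\cl D_I$ means that
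$$\lim_i\|((1-e_i)\otimes1)t\|_I=\|\dot t\|_I$$
for all $\cl C$, $\cl I$ and $t$. This holds for finite $I$ by Step 1. Applying (\ref{close}) to both sides and letting $N\to\infty$, we obtain it for $I=\infty$.
\end{proof}

Restrict $\sigma_\infty$ to the closure of $\sigma_\infty(\cl P)1$. The resulting $C^*$-algebra is separable and exact, so we may embed it unitally in $\cl O_2$. Let $\sigma:\cl P\to\cl O_2$ be the $*$-homomorphism so obtained. For every operator system $\cl Y$ and every self-adjoint $t\in\cl Y\otimes\cl P$,
\begin{equation}\label{transfer}
\pi_n(t)\ge0\text{ for infinitely many }n\quad\Longrightarrow\quad\sigma(t)\ge0\text{ in }\cl Y\otimes_{\min}\cl O_2.
\end{equation}
To see this, represent $\cl Y$ on a Hilbert space, evaluate $\pi_n(t)$ at vectors $\sum_i\zeta_i\otimes\pi_n(p_i)1_n$, and use Proposition~\ref{limit}(i).

\begin{proof}[Proof of Theorem~\ref{main3}]
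For $m\in\bb N$ and self-adjoint $t\in M_m(\cl R)\otimes\cl P$, let $\beta_t(n)$ be the minimum of the spectrum of $\pi_n(t)$. The element $\beta_t\in\ell^\infty$ depends norm continuously on the coefficients of $t$. So the unital $C^*$-algebra generated by $c_0$ and all the $\beta_t$ has density less than $2^{\aleph_0}$, and is a proper subalgebra of $\ell^\infty$. By the Stone--Weierstrass theorem, two distinct ultrafilters $\cl U$ and $\cl V$ agree on it. Both are free, since the subalgebra contains $c_0$.

Choose $A\in\cl U\setminus\cl V$. Put $\Gamma=\Gamma_A$, with left regular representation $\lambda$, and let $\cl B$ be the $C^*$-algebra $C^*_r(\Gamma)\otimes\cl O_2$. Let $\pi=\bigoplus_{n\notin A}\pi_n$, and let $\cl A$ be the closure of $\pi(\cl P)$. Define a $*$-homomorphism $\theta_0:\cl P\to\cl B$ by
$$\theta_0(x_s)=\lambda(s)\otimes\sigma(x_s).$$
Thus $\theta_0(w)=\lambda(\bar w)\otimes\sigma(w)$ for a monomial $w$, where $\bar w\in\Gamma$ is obtained by replacing $x_s$ with $s$ and $x_s^*$ with $s^{-1}$.

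We claim that, for self-adjoint $t=\sum_wy_w\otimes w\in M_m(\cl R)\otimes\cl P$,
\begin{equation}\label{pass}
\pi(t)\ge0\text{ in }M_m(\cl R)\otimes_{\min}\cl A\quad\Longrightarrow\quad\theta_0(t)\ge0\text{ in }M_m(\cl R)\otimes_{\max}\cl B.
\end{equation}
The hypothesis says that $\beta_t\ge0$ off $A$. So $\lim_{\cl U}\beta_t=\lim_{\cl V}\beta_t\ge0$. Given $\ep>0$, we therefore have $\pi_n(t)\ge-\ep$ for infinitely many $n\in A$.

For $n\in A$, the closed paths of $\Theta_n$ read relators. So there are $g_v\in\Gamma$, for $v\in G_n$, such that $g_{v'}=g_vs$ whenever $\Theta_n$ has an edge from $v$ to $v'$ labelled $s$. The unital $*$-homomorphism
$$M_{|G_n|}\to C^*_r(\Gamma)\otimes M_{|G_n|},\qquad E_{v,v'}\mapsto\lambda(g_v^{-1}g_{v'})\otimes E_{v,v'},$$
sends $\pi_n(w)$ to $\lambda(\bar w)\otimes\pi_n(w)$. Put
$$\cl Y=M_m(\cl R)\otimes_{\max}C^*_r(\Gamma),\qquad t'=\sum_w(y_w\otimes\lambda(\bar w))\otimes w\in\cl Y\otimes\cl P.$$
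Since matrix algebras are nuclear, we conclude that $\pi_n(t')\ge-\ep$ in $\cl Y\otimes M_{|G_n|}$ for infinitely many $n$. By (\ref{transfer}), and as $\ep$ was arbitrary, $\sigma(t')$ is positive in $\cl Y\otimes_{\min}\cl O_2=\cl Y\otimes_{\max}\cl O_2$. Associativity of $\max$ now gives (\ref{pass}).

Applying (\ref{pass}) to $t=1\otimes(\|\pi(p)\|^2-p^*p)$ shows that $\|\theta_0(p)\|\le\|\pi(p)\|$ for $p\in\cl P$. So $\theta_0=\theta\circ\pi$ for a unital $*$-homomorphism $\theta:\cl A\to\cl B$. By (\ref{pass}) and the density of $\pi(\cl P)$, this homomorphism passes the test $\cl R$.

It remains to show that $\theta$ is not nuclear. We show that it fails the test $C^*_r(\Gamma)$. Put
$$z=\sum_{s\in\Sigma}\big(\lambda(s)\otimes x_s+\lambda(s)^*\otimes x_s^*\big).$$
The operator $\pi_n(z)$ is the adjacency operator of the graph on $\Gamma\times G_n$ that joins $(sg,v)$ to $(g,v')$ whenever $\Theta_n$ has an edge from $v$ to $v'$ labelled $s$. A cycle in this graph projects to a closed path in $\Theta_n$ whose word is trivial in $\Gamma$. So for $n\notin A$, Lemma~\ref{cancel} shows that the graph is a forest. Its degrees are at most four, and therefore $\pi(z)\le2\sqrt3$ in $C^*_r(\Gamma)\otimes_{\min}\cl A$.

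On the other hand, extend $\sigma(p)\mapsto\langle\sigma_\infty(p)1,1\rangle$ to a state of $\cl O_2$, with GNS space $\cl H$ and cyclic vector $\eta$. Let $\cl B$ act on $\ell^2(\Gamma)\otimes\cl H$, and let the other copy of $C^*_r(\Gamma)$ act on $\ell^2(\Gamma)$ by the right regular representation. These actions commute, so $\delta_e\otimes\eta$ defines a state on $C^*_r(\Gamma)\otimes_{\max}\cl B$. Its value at $(\id\otimes\theta)(\pi(z))$ is
$$\sum_s\langle\sigma_\infty(x_s+x_s^*)1,1\rangle>2\sqrt3,$$
by Proposition~\ref{limit}(ii). Thus $\id\otimes\theta$ is not positive.
\end{proof}

\begin{cor}
The least cardinality of a family of separable operator systems that detects the nuclearity of all ucp maps is $2^{\aleph_0}$. The same is true if the systems are required to be three dimensional, or if only unital $*$-homomorphisms between separable $C^*$-algebras are to be tested.
\end{cor}

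\begin{proof}
Every three dimensional operator system can be represented on $\ell^2$, so there are at most $2^{\aleph_0}$ of them up to isomorphism. They suffice by Theorem~\ref{main1}.

Given fewer than $2^{\aleph_0}$ separable systems $\cl R_i$, let $\cl R\subset\prod_i\cl R_i$ be spanned by the unit and the finitely supported elements. Theorem~\ref{main3} gives a non-nuclear $\theta$ that passes $\cl R$. The identity of each $\cl R_i$ factors through $\cl R$ by completely positive maps, so $\theta$ passes every $\cl R_i$.
\end{proof}

\begin{rem}
The system $E_0$ of Theorem~\ref{main2} cannot be chosen inside a matrix algebra, in contrast with the detectors of \cite{Ka1}. Indeed, let $\cl R\subset M_k$ and take $\theta$ from Theorem~\ref{main3}. Since $\cl R$ is exact, strictly positive elements of $M_m(\cl R)\otimes_{\min}\theta(\cl A)$ lift to positive elements of $M_m(\cl R)\otimes_{\min}\cl A$ \cite[Section~5]{KPTT2}. So the inclusion $\theta(\cl A)\subset C^*_r(\Gamma)\otimes\cl O_2$ passes $\cl R$, although it is not nuclear.
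\end{rem}

\end{document}
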